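\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\resx}{\widetilde{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
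\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Artin--Mumford obstructions and isolated singularities]{Artin--Mumford obstructions of Fano varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study torsion in the third integral cohomology group of resolutions of Fano varieties with isolated terminal singularities and Picard rank one. We show that, for every prime $p$, every finite abelian $p$-group is a direct summand of such a torsion group. The examples come from a classification: a finite abelian group acts on a smooth Fano variety with isolated fixed points if and only if it is cyclic or a $p$-group. For $p\geqslant 5$ we realize the group $\ZZ/p$ in dimension $p-1$, and for $p\geqslant 23$ we prove that this example is birationally superrigid.
\end{abstract}

\maketitle

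\section{Introduction}

This paper concerns topological obstructions to rationality of complex Fano varieties. By a Fano variety we mean a normal projective variety of positive dimension with log terminal singularities and ample anticanonical class.

\begin{notation}
For a projective variety $X$ with a projective resolution of singularities $\resx$ we denote by $T(X)$ the torsion subgroup of $H^3(\resx,\ZZ)$. We call it the \emph{Artin--Mumford group} of $X$.
\end{notation}

M.\,Artin and D.\,Mumford~\cite[Proposition 1]{AM} proved that this group is a birational invariant. It does not change under multiplication by a projective space, so it vanishes for stably rational varieties. Their example with $T(X)\neq 0$ is a Fano threefold with isolated singularities, namely a quartic double solid with ten nodes.

It is natural to ask which groups $T(X)$ occur for Fano varieties with mild singularities. For double covers this has been studied family by family. Nodal quartic double solids were treated by S.\,Endrass~\cite{Endrass}. A.\,Kuznetsova~\cite{Kuz1} placed the nodal sextic double solids with $2$-torsion in $T(X)$ in four determinantal families, and later considered double covers of quadrics~\cite{Kuz2}. General members of her four families are also birationally superrigid, by a theorem of I.\,Cheltsov and J.\,Park~\cite{CP}. In higher dimensions J.\,C.\,Ottem and J.\,V.\,Rennemo~\cite{OR} answered a question of A.\,Beauville~\cite{Beauville} by constructing smooth Fano varieties with $T(X)=\ZZ/2$. The classes found in all these works have order two.

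Classes of large order are known on quotients of linear representations of finite groups, by the work of D.\,Saltman~\cite{Saltman} and F.\,Bogomolov~\cite{Bogomolov}. The corresponding Fano varieties are quotients of projective spaces, and group elements fix large linear subspaces there. To our knowledge, no construction of classes of unbounded order on Fano varieties with isolated singularities has been published. Our main result provides one.

\begin{theorem}\label{main}
Let $p$ be a prime and let $G$ be a finite abelian $p$-group. Then there exists a $\QQ$-factorial Fano variety $X$ of Picard rank one, whose singularities are isolated terminal cyclic quotient singularities, such that
\begin{equation*}
T(X)\cong \Hom(\Lambda^2G,\QQ/\ZZ).
\end{equation*}
In particular, every finite abelian $p$-group is a direct summand of the Artin--Mumford group of such a variety, and every cyclic $p$-group is the Artin--Mumford group of such a variety.
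\end{theorem}

Thus, in the class of varieties that contains the examples of Artin--Mumford and Kuznetsova, there is no bound on the prime, the exponent or the rank of the obstruction once the dimension is allowed to grow.

Our varieties are quotients of smooth Fano varieties. The Godeaux--Serre construction~\cite{Serre} gives free actions of all finite groups on complete intersections. A Fano variety admits no such action, since by the holomorphic Lefschetz formula each automorphism of finite order of a smooth Fano variety has a fixed point. So we use the following substitute.

\begin{defin}
An action of a finite group $G$ on a smooth projective variety $Y$ of positive dimension is \emph{almost free} if every $g\neq 1$ in $G$ has finitely many fixed points.
\end{defin}

We determine all abelian groups that have such an action on a Fano variety. The answer also explains why only one prime appears in Theorem~\ref{main}.

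\begin{theorem}\label{groups}
A finite abelian group $G$ acts almost freely on some smooth Fano variety $Y$ if and only if $G$ is cyclic or is a $p$-group for some prime $p$. If $G$ is a $p$-group of exponent $e$ and $|G|=e\cdot p^s$, then every such $Y$ satisfies $\dim Y\geqslant s(p-1)$.
\end{theorem}

In particular, a non-cyclic $p$-group requires $\dim Y\geqslant p-1$; this case of the bound also follows from a fixed point theorem of O.\,Haution~\cite{Haution}. The next result shows that the dimension $p-1$ is attained. For large $p$ the resulting varieties carry the same two obstructions to rationality as the sextic double solids of~\cite{Kuz1}.

\begin{theorem}\label{fermat}
Let $p\geqslant 5$ be a prime. The group $(\ZZ/p)^2$ acts almost freely on the Fermat hypersurface of degree $p$ in $\p^p$ in such a way that the quotient $X_p$ has the following properties.
\begin{enumerate}
\item It is a $\QQ$-factorial terminal Fano variety of dimension $p-1$ and Picard rank one with exactly $p(p+1)/2$ singular points, and $T(X_p)\cong\ZZ/p$.
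\item If $p\geqslant 23$, then $X_p$ is birationally superrigid.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether a \emph{smooth} Fano variety can have torsion of order greater than two in $H^3$. All our examples with $T(X)\neq0$ are singular; see Section~\ref{sect_discussion}.
\end{remark}

The construction rests on a numerical coincidence. An element of order $p$ acts on a multiple $V$ of the regular representation of $(\ZZ/p)^r$ with eigenspaces of dimension $\dim V/p$. Removing its fixed locus in $\p(V)$ takes $\dim V/p$ invariant equations of degree $p$, and gives a Calabi--Yau variety. With one equation fewer the variety is Fano and the fixed locus is finite. The idea of cutting a quotient as far as its Fano index allows comes from~\cite{OR}. A Calabi--Yau relative of $X_5$ is the quotient of a quintic threefold with Brauer group $\ZZ/5$ in the list of V.\,Batyrev and M.\,Kreuzer~\cite{BK}. The proof of superrigidity adapts a method of Z.\,Zhuang~\cite{Zhuang}.

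In Section~\ref{sect_quotients} we compute the Artin--Mumford group of a quotient by an almost free action. In Section~\ref{sect_actions} we construct almost free actions of abelian $p$-groups. Theorems~\ref{main} and~\ref{groups} are proved in Section~\ref{sect_proof}, and Theorem~\ref{fermat} in Section~\ref{sect_fermat}. Section~\ref{sect_discussion} lists the questions that remain open.

\section{Quotients by almost free actions}\label{sect_quotients}

\begin{notation}\label{notation_quotient}
In this section $Y$ is a smooth Fano variety of dimension $d\geqslant 4$ with an almost free action of a finite abelian group $G$, and $\pi\colon Y\to X=Y/G$ is the quotient map. We denote by $Y^\circ\subset Y$ the set of points with trivial stabilizer; its complement is finite. We put $U=Y^\circ/G$.
\end{notation}

\subsection{Singularities}
Suppose that $g\in G$ fixes a point $y$, and that its eigenvalues on the tangent space $T_yY$ are $\exp(2\pi i a_j)$ with $0\leqslant a_j<1$. We put $\age(g,y)=\sum a_j$. For a prime divisor $F$ over $X$ we denote its log discrepancy by $A_X(F)$.

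\begin{lemma}\label{lemma_cyclic}
An almost free action of a finite abelian group has cyclic stabilizers.
\end{lemma}

\begin{proof}
The tangent space at a point $y$ is a sum of characters of the stabilizer $G_y$. The action of $G_y$ is linearizable near $y$, and $y$ is an isolated fixed point of every $g\neq1$ in $G_y$. So no such $g$ has the eigenvalue $1$. Hence each of these characters embeds $G_y$ in $\CC^*$.
\end{proof}

\begin{lemma}\label{lemma_sing}
The variety $X$ is a $\QQ$-factorial Fano variety, and its Picard rank equals the rank of $\Pic(Y)^G$. Its singular locus is the finite set $X\setminus U$, and it consists of cyclic quotient singularities.

Suppose that $1<a\leqslant d$, and that $\age(g,y)\geqslant a$ for all $g\neq 1$ and all fixed points $y$ of $g$. Then $A_X(F)\geqslant a$ for every divisor $F$ whose center is a singular point. In particular, $X$ is terminal.
\end{lemma}

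\begin{proof}
The map $\pi$ is \'etale in codimension one, so $K_Y=\pi^*K_X$. Together with Lemma~\ref{lemma_cyclic} this gives the first part.

The second part is the Reid--Tai computation~\cite[Section 4]{Reid}. Near $\pi(y)$ the variety $X$ is analytically isomorphic to the toric variety $\CC^d/G_y$. An exceptional divisor of a toric resolution that is an isomorphism away from the origin corresponds to a vector with positive entries in the lattice generated by $\ZZ^d$ and the vectors $(a_1,\dots,a_d)$ of the elements of $G_y$. Its log discrepancy is the sum of the entries, so it is at least $a$. Any other divisor over $\pi(y)$ has its center in one of these exceptional divisors. Their discrepancies are positive, so its log discrepancy is also at least $a$.
\end{proof}

\subsection{Cohomology}
The next proposition is a topological form of Bogomolov's principle~\cite{Bogomolov} that ramification of a class coming from the cohomology of $G$ is governed by the stabilizers. For an almost free action there is no ramification at all.

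\begin{proposition}\label{prop_cohomology}
In Notation~\ref{notation_quotient} assume that
\begin{enumerate}
\item $H^3(Y,\ZZ)=0$;
\item $H^2(Y,\ZZ)$ has a basis permuted by $G$;
\item every class in $H^2(Y,\ZZ)^G$ is the first Chern class of a $G$-linearized line bundle.
\end{enumerate}
Then $T(X)\cong H^3(G,\ZZ)\cong\Hom(\Lambda^2G,\QQ/\ZZ)$.
\end{proposition}

\begin{proof}
All cohomology groups in this proof have integer coefficients unless stated otherwise. The action on $Y^\circ$ is free, and $Y\setminus Y^\circ$ has real codimension $2d\geqslant 8$. Therefore
\begin{equation*}
H^3(U)=H^3_G(Y^\circ)=H^3_G(Y).
\end{equation*}
Consider the spectral sequence
\begin{equation*}
E_2^{i,j}=H^i(G,H^j(Y))\Rightarrow H^{i+j}_G(Y).
\end{equation*}
The row $j=1$ vanishes since $Y$ is simply connected, and the row $j=3$ vanishes by~(1). By~(2) and Shapiro's lemma $E_2^{1,2}=0$. Thus the only term of total degree three is $E_2^{3,0}=H^3(G,\ZZ)$, and the only differential that could hit it starts from $H^2(Y)^G$. By~(3) all classes in $H^2(Y)^G$ lift to $H^2_G(Y)$, so this differential is zero. We get
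\begin{equation}\label{eq_U}
H^3(U)\cong H^3(G,\ZZ).
\end{equation}

For each singular point $x=\pi(y)$ choose a projective toric resolution $N_x\to\CC^d/G_y$ that is the blow up of an ideal supported at the origin. The corresponding ideals on $X$ have finite colength, so they are algebraic. Blowing them up gives a projective resolution $\resx$. It is the union of $U$ and of disjoint neighborhoods of the exceptional fibers. The neighborhood of the fiber over $x$ is homotopy equivalent to $N_x$, and its intersection with $U$ is homotopy equivalent to the lens space $L_x=S^{2d-1}/G_y$. The Mayer--Vietoris sequence reads
\begin{multline*}
H^2(U)\oplus\bigoplus_x H^2(N_x)\to\bigoplus_x H^2(L_x)\to H^3(\resx)\to\\
\to H^3(U)\oplus\bigoplus_x H^3(N_x)\to\bigoplus_x H^3(L_x).
\end{multline*}

Since $G_y$ is cyclic and $2d-1>3$, we have $H^3(L_x)=0$ and $H^2(L_x)=\Hom(G_y,\CC^*)$. Each class in the latter group is the Chern class of an algebraic line bundle on $(\CC^d\setminus 0)/G_y$. This bundle extends to the smooth variety $N_x$, so the first arrow of the sequence is surjective.

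Next, $H^3(N_x)=0$. Indeed, a general one-parameter subgroup of the torus that contracts $\CC^d/G_y$ to the origin has finitely many fixed points on $N_x$, and all its orbits have limits. So the smooth variety $N_x$ is paved by affine spaces.

Hence $H^3(\resx)\cong H^3(U)$. By~\eqref{eq_U} this is the finite group $H^3(G,\ZZ)\cong H^2(G,\QQ/\ZZ)$, which is dual to $H_2(G,\ZZ)=\Lambda^2G$.
\end{proof}

\section{Almost free actions of abelian $p$-groups}\label{sect_actions}

\subsection{Elementary abelian groups}

\begin{notation}\label{notation_Z}
Let $E=(\ZZ/p)^r$ with $r\geqslant 2$. Put
\begin{equation*}
N=2p^r,\qquad c=2p^{r-1}-1,\qquad n=N-1-c=2p^{r-1}(p-1)\geqslant 4.
\end{equation*}
Let $E$ act diagonally on $\CC^N$ so that each character of $E$ occurs exactly twice. Choose distinct non-zero complex numbers $\lambda_1,\dots,\lambda_N$, and define $Z\subset\p^{N-1}$ by the equations
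\begin{equation}\label{eq_Z}
\sum_{i=1}^N\lambda_i^{\,j}x_i^p=0,\qquad j=0,\dots,c-1.
\end{equation}
The monomials $x_i^p$ are invariant, so $E$ acts on $Z$ and on the affine cone over it.
\end{notation}

\begin{lemma}\label{lemma_Z}
The variety $Z$ is a smooth Fano complete intersection of dimension $n$, and $E$ acts on it almost freely. If $g\neq 1$ fixes a point $z\in Z$, then $\age(g,z)=n/2$.
\end{lemma}

\begin{proof}
All maximal minors of the $c\times N$ matrix $(\lambda_i^{\,j})$ are Vandermonde determinants, so they are non-zero. Hence every point of $Z$ has at least $c+1$ non-zero coordinates, and the Jacobian matrix $(p\lambda_i^{\,j}x_i^{p-1})$ has rank $c$ there. Thus $Z$ is a smooth complete intersection of dimension $n$. By adjunction its anticanonical bundle is $\OO_Z(N-pc)=\OO_Z(p)$.

Let $g\neq1$. Each $p$-th root of unity is the value at $g$ of exactly $p^{r-1}$ characters of $E$. So the fixed locus of $g$ in $\p^{N-1}$ is the disjoint union of $p$ coordinate subspaces of dimension $2p^{r-1}-1=c$. Let $\Pi$ be one of them, and let $z\in Z\cap\Pi$. All $c+1$ coordinates of $\Pi$ are non-zero at $z$, so the restrictions of the equations~\eqref{eq_Z} to $\Pi$ have Jacobian of rank $c$ at $z$. Therefore $Z$ meets $\Pi$ transversally in finitely many points, and the action is almost free.

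By transversality $T_zZ$ is equivariantly isomorphic to the normal space to $\Pi$ at $z$. On this space each non-trivial $p$-th root of unity is an eigenvalue of $g$ of multiplicity $2p^{r-1}$. Thus $\age(g,z)=2p^{r-1}(p-1)/2=n/2$.
\end{proof}

\subsection{Induced actions}
For a group of larger exponent the invariant Fermat equations have too large a degree to define a Fano variety. We avoid them by inducing the action from the subgroup of elements of order dividing $p$.

\begin{notation}\label{notation_Y}
Let $G$ be a non-cyclic finite abelian $p$-group, and let $E=\{g\in G\mid g^p=1\}$. Then $E\cong(\ZZ/p)^r$ with $r\geqslant2$. With $Z$ as in Notation~\ref{notation_Z}, put
\begin{equation*}
Y=\{f\colon G\to Z\mid f(eh)=e\cdot f(h)\text{ for all }e\in E,\ h\in G\}.
\end{equation*}
The group $G$ acts on $Y$ by $(gf)(h)=f(hg)$. A choice of coset representatives identifies $Y$ with the product of $[G:E]$ copies of $Z$. So $Y$ is a smooth Fano variety of dimension $d=n\,[G:E]$.
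\end{notation}

\begin{lemma}\label{lemma_Y_action}
The action of $G$ on $Y$ is almost free. If $g\neq 1$ fixes a point $y\in Y$, then $\age(g,y)\geqslant 2$.
\end{lemma}

\begin{proof}
Since $G$ is abelian, for $e\in E$ we have $(ef)(h)=e\cdot f(h)$. In other words, $E$ acts diagonally on the product. By Lemma~\ref{lemma_Z} an element $e\neq1$ of $E$ has finitely many fixed points on $Y$, and its age at each of them is $d/2\geqslant 2$. Every $g\neq 1$ in $G$ has a power that is a non-trivial element of $E$. So the action of $G$ is almost free.

Now let $g\notin E$, and let $l\geqslant 2$ be its order in $G/E$. Then $g$ permutes the factors of $Y$ in cycles of length $l$. Hence the multiset of its eigenvalues on $T_yY$ is invariant under multiplication by $l$-th roots of unity. So the numbers $a_j$ in the definition of age split into $d/l$ sets of the form
\begin{equation*}
\left\{b,\ b+\tfrac1l,\ \dots,\ b+\tfrac{l-1}{l}\right\},\qquad 0\leqslant b<\tfrac1l.
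\end{equation*}
The sum of each set is at least $(l-1)/2$. Since $d\geqslant ln\geqslant 8$, we get $\age(g,y)\geqslant d/4\geqslant2$.
\end{proof}

\begin{lemma}\label{lemma_Y_cohomology}
The action of $G$ on $Y$ satisfies the three assumptions of Proposition~\ref{prop_cohomology}, and $\Pic(Y)^G\cong\ZZ$.
\end{lemma}

\begin{proof}
The variety $Z$ is a smooth complete intersection of dimension at least four. So its cohomology is torsion-free, $H^1(Z,\ZZ)=H^3(Z,\ZZ)=0$, and $H^2(Z,\ZZ)$ is generated by the hyperplane class. By the K\"unneth formula $H^3(Y,\ZZ)=0$, and the hyperplane classes of the factors form a basis of $H^2(Y,\ZZ)=\Pic(Y)$. The group $G$ permutes this basis transitively. Hence the invariant classes are the multiples of the class of $\OO(1,\dots,1)$.

It remains to linearize this bundle. Replace $Z$ by its punctured affine cone in the definition of $Y$. This gives a variety $\widehat Y$ with an action of $G$ and an equivariant map $\widehat Y\to Y$. This map is a torsor under the torus $(\CC^*)^{G/E}$, whose factors are permuted by $G$. The product of the coordinates is a $G$-invariant character of the torus. So the associated line bundle is $G$-linearized, and it is $\OO(1,\dots,1)$ up to taking the dual.
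\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{groups}}\label{sect_proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ is cyclic, then $\Lambda^2G=0$ and we can take a projective space. Otherwise let $Y$ be as in Notation~\ref{notation_Y}, and put $X=Y/G$. By Lemmas~\ref{lemma_sing}, \ref{lemma_Y_action} and~\ref{lemma_Y_cohomology}, this is a $\QQ$-factorial Fano variety of Picard rank one with isolated terminal cyclic quotient singularities. Proposition~\ref{prop_cohomology} gives $T(X)\cong\Hom(\Lambda^2G,\QQ/\ZZ)$. This group is abstractly isomorphic to $\Lambda^2G$.

If $A$ is an abelian $p$-group of exponent $e$, take $G=A\oplus\ZZ/e$. Then $\Lambda^2G\cong A\oplus\Lambda^2A$, and the second summand vanishes when $A$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
A cyclic group acts almost freely on $\p^1$, and diagonally on any power of $\p^1$. Non-cyclic abelian $p$-groups are covered by Lemma~\ref{lemma_Y_action}.

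Conversely, let $G$ be an abelian group of exponent $e$ acting almost freely on a smooth Fano variety $Y$ of dimension $d$. Put $m=|G|/e$. By Lemma~\ref{lemma_cyclic} the order of every stabilizer divides $e$. So the length of every orbit is divisible by $m$.

Let $p$ be any prime dividing $|G|$, let $g\in G$ have order $p$, and put $\zeta=\exp(2\pi i/p)$. Since $H^i(Y,\OO_Y)=0$ for $i>0$, the holomorphic Lefschetz formula~\cite{AB} gives
\begin{equation}\label{eq_Lefschetz}
\sum_{y\in Y^g}\frac{1}{\det(1-g\mid T_yY)}=1.
\end{equation}
Each denominator is the product of $(1-\zeta)^d$ and a unit of $\ZZ[\zeta]$. Since $G$ is abelian, it acts on $Y^g$, and the summands in~\eqref{eq_Lefschetz} are constant on its orbits. Multiplying by $(1-\zeta)^d$, we get $(1-\zeta)^d\in m\ZZ[\zeta]$. Taking norms, we see that
\begin{equation*}
m^{p-1}\ \text{ divides }\ p^{\,d}.
\end{equation*}
If $G$ is not cyclic, then $m>1$, and this can hold for only one prime $p$. So $G$ is a $p$-group. If $m=p^s$, the same divisibility gives $d\geqslant s(p-1)$.
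\end{proof}

\section{Proof of Theorem~\ref{fermat}}\label{sect_fermat}

\subsection{The quotient of a Fermat hypersurface}
To lower the dimension we use only $p+1$ characters of $(\ZZ/p)^2$, no three of which lie on an affine line. Such a set is given by a conic.

\begin{notation}\label{notation_fermat}
Let $p\geqslant 5$, let $\zeta=\exp(2\pi i/p)$, and let $\Tr\colon\FF_{p^2}\to\FF_p$ be the trace. The set $I=\{t\in\FF_{p^2}\mid t^{p+1}=1\}$ has $p+1$ elements. In this section
\begin{equation*}
Y=\Big\{\sum_{t\in I}x_t^p=0\Big\}\subset\p^p,
\end{equation*}
and $H=-K_Y$ is the hyperplane class. The additive group $G=\FF_{p^2}$ acts on $Y$: an element $g$ multiplies the coordinate $x_t$ by $\zeta^{\Tr(gt)}$. We denote the quotient map by $\pi\colon Y\to X_p$.
\end{notation}

\begin{lemma}\label{lemma_conic}
This action is almost free and has exactly $p(p+1)/2$ non-free orbits. If $g\neq0$ fixes a point $y\in Y$, then $\age(g,y)\geqslant (p^2-1)/(4p)$.
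\end{lemma}

\begin{proof}
For $t\in I$ we have $\Tr(gt)=gt+g^pt^{-1}$. So for $g\neq 0$ the function $t\mapsto\Tr(gt)$ takes each value at most twice on $I$. Hence the components of the fixed locus of $g$ in $\p^p$ are coordinate points and coordinate lines. No coordinate point lies on $Y$, and each coordinate line meets $Y$ transversally in $p$ points. So the action is almost free.

The line with coordinates $x_t$ and $x_{t'}$ is fixed pointwise by the subgroup of order $p$ given by $\Tr(g(t-t'))=0$. The group $G$ permutes the $p$ points of $Y$ on this line transitively. Thus non-free orbits correspond to two-element subsets of $I$.

The space $T_yY$ is equivariantly isomorphic to the normal space to the coordinate line through $y$. So the $p-1$ eigenvalues of $g$ on it are non-trivial $p$-th roots of unity, and each occurs at most twice. Therefore
\begin{equation*}
\age(g,y)\geqslant\frac2p\left(1+2+\dots+\frac{p-1}{2}\right)=\frac{p^2-1}{4p}.\qedhere
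\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fermat}\,\textup{(1)}]
We have $\dim Y=p-1\geqslant 4$. So $H^3(Y,\ZZ)=0$, and $H^2(Y,\ZZ)$ is generated by the class of the linearized bundle $\OO_Y(1)$. Proposition~\ref{prop_cohomology} gives $T(X_p)\cong\ZZ/p$. Since $(p^2-1)/(4p)>1$, the other assertions follow from Lemmas~\ref{lemma_sing} and~\ref{lemma_conic}.
\end{proof}

\subsection{Log canonical thresholds}
Superrigidity of $X_p$ does not follow formally from that of $Y$, because log discrepancies get divided by the ramification index when we pass to the quotient. Log canonical thresholds are preserved, so we bound them instead. The argument follows~\cite{Zhuang}.

We use the standard properties of multiplier ideals and thresholds from~\cite[Chapter 9]{Laz}: Nadel vanishing, the restriction and generic restriction theorems, semicontinuity, and Howald's formula for monomial ideals. We also need the following two results.

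\begin{theorem}[{\cite[Proposition 5]{Pukhlikov}}]\label{thm_Pukhlikov}
Let $Y$ be a smooth hypersurface in a projective space, with hyperplane class $H$. Let $W$ be an effective cycle of codimension $j<\frac12\dim Y$ that is numerically equivalent to $mH^j$. Then $\mult_CW\leqslant m$ for every irreducible subvariety $C\subset Y$ of dimension at least $j$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.1]{dFEM}}]\label{thm_dFEM}
Let $\mathfrak a$ be a proper ideal of finite colength in the local ring of a point on a smooth surface, and let $e(\mathfrak a)$ be its Samuel multiplicity. Then $e(\mathfrak a)\cdot\lct(\mathfrak a)^2\geqslant 4$.
\end{theorem}

\begin{lemma}\label{lemma_colength}
Let $\JJ$ be an ideal of colength less than $\binom{k+2}{3}$ in the local ring of a point on a smooth variety of dimension $2k-1$. Then $\lct(\JJ)\geqslant k/3$.
\end{lemma}

\begin{proof}
We can assume that $\JJ$ is proper. Using local coordinates, we regard it as an ideal of a polynomial ring supported at the origin. Passing to an initial ideal preserves the colength and does not increase the threshold. So we can assume that $\JJ$ is monomial.

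By Howald's formula it is enough to show the following: for any weights $0\leqslant w_1\leqslant\dots\leqslant w_{2k-1}$ of the variables, taken in any order, $\JJ$ contains a monomial of weight at most $\frac3k\sum w_i$. There are $\binom{k+2}{3}$ cubic monomials in the first $k$ variables, so one of them lies in $\JJ$. Its weight is at most $3w_k$, while $\sum w_i\geqslant w_k+\dots+w_{2k-1}\geqslant kw_k$.
\end{proof}

\begin{proposition}\label{prop_lct}
In Notation~\ref{notation_fermat} assume that $p\geqslant 23$. Let $\NN\subset|\mu H|$, where $\mu>0$, be a linear system on $Y$ without fixed components, and let $\bb$ be its base ideal. Then $\lct(Y,\bb)\geqslant 3/(2\mu)$.
\end{proposition}

\begin{proof}
Write $p=2k+1$, so that $k\geqslant 11$. Let $D_1$ and $D_2$ be general members of $\NN$. By Theorem~\ref{thm_Pukhlikov} the closed set
\begin{equation*}
\Sigma=\{z\in Y\mid \mult_z(D_1\cdot D_2)>\mu^2\}
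\end{equation*}
has dimension at most one. Let $z\notin\Sigma$ be a base point of $\NN$. The restriction of $\bb$ to a general smooth surface through $z$ has Samuel multiplicity at most $\mu^2$ at $z$. By Theorem~\ref{thm_dFEM} and the restriction theorem we get
\begin{equation}\label{eq_outside}
\lct_z(Y,\bb)\geqslant 2/\mu\quad\text{ for all } z\notin\Sigma.
\end{equation}

Now fix any point $y\in Y$, and let $S$ be a general hyperplane section through $y$. It is a smooth hypersurface of degree $p$ in $\p^{p-1}$. So $\dim S=2k-1$ and $K_S=0$. Put $\bb_S=\bb\cdot\OO_S$. For a rational number $0<t<2/\mu$ consider the multiplier ideal $\JJ=\JJ(S,\bb_S^{\,t})$.

Hyperplanes through $y$ form a linear system that is free away from $y$. By~\eqref{eq_outside} and the generic restriction theorem, $\JJ$ is trivial outside the finite set $(\Sigma\cap S)\cup\{y\}$. The sheaf $\bb_S(\mu)$ is globally generated and $t\mu<2$, so Nadel vanishing gives $H^1(S,\JJ(2))=0$. Hence
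\begin{equation*}
\operatorname{length}(\OO_S/\JJ)\leqslant h^0(S,\OO_S(2))=(k+1)(2k+1)<\binom{k+2}{3}.
\end{equation*}
The last inequality is equivalent to $k^2-10k-6>0$, which holds for $k\geqslant 11$. Lemma~\ref{lemma_colength} now shows that $\ord_F(\JJ)\leqslant\frac3kA_S(F)$ for every prime divisor $F$ over $S$.

On the other hand, $\ord_F(\JJ)>t\ord_F(\bb_S)-A_S(F)$ by the definition of the multiplier ideal. Thus
\begin{equation*}
t\ord_F(\bb_S)<\left(1+\frac3k\right)A_S(F).
\end{equation*}
Let $t$ tend to $2/\mu$ and apply the restriction theorem once more. We obtain
\begin{equation*}
\lct_y(Y,\bb)\geqslant\lct_y(S,\bb_S)\geqslant\frac{2k}{(k+3)\mu}\geqslant\frac{3}{2\mu}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fermat}\,\textup{(2)}]
Put $X=X_p$. It is a $\QQ$-factorial terminal Fano variety of Picard rank one. Let $\MM$ be a linear system on $X$ without fixed components, with $\MM\sim_\QQ-\mu K_X$ and $\mu>0$. By the Noether--Fano criterion~\cite[Theorem 1.26]{CS}, it is enough to show that every such pair $(X,\frac1\mu\MM)$ is canonical. That is, we need
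\begin{equation}\label{eq_canonical}
A_X(F)-\frac1\mu\ord_F(\MM)\geqslant1
\end{equation}
for every exceptional divisor $F$ over $X$.

The system $\NN=\pi^*\MM$ has no fixed components. It is contained in $|\mu H|$, because $\pi^*K_X=-H$ and $H$ generates $\Pic(Y)$. Let $\bb$ be its base ideal. Choose a divisor $F'$ over $Y$ lying above $F$, and let $e$ be the ramification index. Then $\ord_{F'}(\bb)=e\ord_F(\MM)$. Since $\pi$ is \'etale in codimension one, we also have $A_Y(F')=eA_X(F)$; see the proof of~\cite[Proposition 5.20]{KM}. So Proposition~\ref{prop_lct} gives
\begin{equation*}
A_X(F)-\frac1\mu\ord_F(\MM)\geqslant\frac13A_X(F).
\end{equation*}
This proves~\eqref{eq_canonical} whenever $A_X(F)\geqslant3$.

Let $C$ be the center of $F$ on $X$. If $C$ is a singular point, then $A_X(F)\geqslant(p^2-1)/(4p)>3$ by Lemmas~\ref{lemma_sing} and~\ref{lemma_conic}. Otherwise $X$ is smooth at the generic point of $C$, and $A_X(F)$ is at least the codimension of $C$.

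It remains to treat the case when $C$ has codimension two. The map $\pi$ is \'etale over the generic point of $C$. Applying Theorem~\ref{thm_Pukhlikov} to a general member of $\NN$, we get $\mult_C\MM\leqslant\mu$. A pair on a smooth surface whose boundary has multiplicity at most one is canonical~\cite[Theorem 4.5]{KM}. So $(X,\frac1\mu\MM)$ is canonical at the generic point of $C$, and~\eqref{eq_canonical} holds in this case too.
\end{proof}

\section{Discussion}\label{sect_discussion}

\subsection*{Smooth Fano varieties}
The main open question is whether the singular points in Theorem~\ref{main} can be avoided, even for the group $\ZZ/3$. Our varieties cannot be smoothed, since isolated quotient singularities of dimension at least three are rigid~\cite{Schlessinger}. Moreover, by~\eqref{eq_U} our classes come from the fundamental group $G$ of the smooth locus $U$. They therefore vanish on any simply connected variety that maps to $U$.

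\subsection*{Other groups}
Theorem~\ref{main} realizes an arbitrary abelian $p$-group only as a direct summand. We do not know whether every such group is the whole Artin--Mumford group of a Fano variety with isolated singularities. We also do not know whether arbitrary sets of primes can appear together. By Theorem~\ref{groups}, this cannot be achieved with the quotients of Proposition~\ref{prop_cohomology}.

\subsection*{Small primes}
The assumption $p\geqslant 23$ in Theorem~\ref{fermat} comes from the estimates in Section~\ref{sect_fermat}, and we have no reason to think that it is optimal. It would be interesting to know whether the fourfold $X_5$, which has fifteen singular points, is birationally rigid.

\end{document}
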